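# Covert Communication over Adversarially Jammed Channels without List Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice may wish to send a message to Bob over $n$ uses of a binary channel. An adversary James watches her through a BSC($q$), tries to tell whether she is transmitting, and flips up to $pn$ of the bits that Bob receives. Zhang, Bakshi and Jaggi determined the covert capacity of this channel for a wide range of parameters, given a shared key of at least $6\log n$ bits. We give a short, self-contained proof of their theorem, including the converse. The key selects one of several independent random codebooks, and Bob applies a threshold test. A single truncation then yields both reliability and covertness for all key sizes, without list decoding, hashing or type classes. The proof needs only $\frac12\log n+\omega(1)$ key bits in place of $6\log n$, and we show that this is optimal.

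## I. Introduction

A covert transmitter must hide the fact that she is transmitting. Over a noisy binary channel this limits her to codewords of weight $\mathcal O(\sqrt n)$. A jammer who may flip $pn$ bits is then far stronger than she is: he can forge many codewords at once, and he can aim his flips at the positions where he suspects her ones to be.

Zhang, Bakshi and Jaggi [1] showed that a short secret key overcomes such a jammer. Their main result [1, Theorem 3] gives the optimal throughput for small, moderate and large keys. Its proof combines a polynomial hash, a list decoder, an oracle that reveals a type class to the jammer, and a myopic list-decoding lemma resting on hypergeometric estimates. Covertness is imported from earlier work, and longer keys require a modified scheme.

We take a more direct route. If James does not know the codebook, then given his observation Alice's bits are independent, and Chernoff's and Markov's inequalities bound the error probability. It remains to replace the secret codebook by a secret choice among a few public ones. We do this for each of James' observations separately, after discarding the codebooks that make that observation unusually likely. The same truncation proves covertness.

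### A. Main contribution

1. We reprove [1, Theorem 3] in full, with one argument for its three key regimes (Theorem 3). We also prove the upper bound on which its capacity statement depends (Theorem 2).
2. We weaken the requirement $\Delta(n)\ge 6\log n$ on the key length to $\Delta(n)-\frac12\log n\to\infty$. The best previous figure we know is $(2.5+\delta)\log n$, mentioned in a footnote of [1].
3. We show that the weaker requirement is necessary (Theorem 1). This complement is not needed for the main theorem.

### B. Related Work & Comparisons

**Covert communication:** The square-root law is due to Bash, Goeckel and Towsley [2], and binary symmetric channels were treated by Che, Bakshi and Jaggi [3]. Our code, with one random sub-code per key and a likelihood-ratio threshold decoder, has the form used by Bloch [4] against passive adversaries. The optimal codeword weight and the idea of Lemma 1 come from Tahmasbi and Bloch [5].

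**Elimination of randomness:** Sampling a few codes from a randomized code is Ahlswede's elimination technique [6]. It is also known that an exponentially small error probability reduces the number of samples needed; see Boche and Nötzel [7]. The classical argument assumes that the jamming vector is independent of the key, which fails when the jammer observes the transmission. For such jammers the usual substitute is list decoding followed by authentication [8], [9], [10], and [1] follows that path. Our observation is that elimination still works here after a truncation.

**Myopic adversaries:** Sarwate [11] studied jammers with noisy observations when the key is unlimited, and Lemma 2 is a low-weight result of that kind. Dey, Jaggi and Langberg [12] developed the oracle method used in [1]. From that line of work we keep the idea of fixing James' observation and controlling all jamming vectors at once.

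**Soft covering:** Truncating a likelihood ratio and bounding a variance is a standard proof of soft covering [13], [14]. We apply it with entire sub-codes as the independent samples.

**Converses:** Both attacks below are those of [1]. We analyze the first by counting keys, and the second by a change of measure in the style of Verdú and Han [15].

### C. Organization

Sections II and III give the model and the results. Sections IV and V prove the two converses. Section VI proves achievability and can be read independently of them. Section VII concludes.

## II. Model

The model is that of [1]. Fix $p,q\in(0,\frac12)$ and $\epsilon_d\in(0,1)$. Logarithms are binary, $|\mathbf x|$ is Hamming weight, $\wedge$ is bitwise AND, and $Q(\cdot)$ is the standard Gaussian tail function. The variational distance $\mathbb V$ is half the $\ell_1$ distance.

**Encoder:** Alice and Bob share a key $K$, uniform on $L=2^{\Delta(n)}$ values. If Alice is silent ($T=0$), she sends $\mathbf X=\mathbf 0$. If she is active ($T=1$), she sends $\mathbf X=\mathbf x(M,K)\in\{0,1\}^n$, where the message $M$ is uniform on $\{1,\dots,N\}$ and independent of $K$.

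**James' observations:** James knows the code but not $T$, $M$ or $K$. He sees the output $\mathbf Z$ of a BSC($q$) with input $\mathbf X$, whose $n$-letter law we write as $W(\mathbf z|\mathbf x)$. Let $Q_0=W(\cdot|\mathbf 0)$ and $Q_1$ be the laws of $\mathbf Z$ under $T=0$ and $T=1$.

**Estimator:** The smallest sum of false-alarm and missed-detection probabilities that James can attain is $1-\mathbb V(Q_0,Q_1)$.

**Definition 1 (Covertness).** A sequence of codes is *$(1-\epsilon_d)$-covert* if $\limsup_n\mathbb V(Q_0,Q_1)\le\epsilon_d$.

**Jamming function:** James maps $\mathbf Z$, possibly at random, to a vector $\mathbf S$ with $|\mathbf S|\le pn$. All sums and maxima over $\mathbf s$ range over such vectors.

**Decoder:** Bob receives $\mathbf Y=\mathbf X\oplus\mathbf S$ and outputs $\widehat M=\Gamma(\mathbf Y,K)\in\{0,1,\dots,N\}$. His error probability is
$$P_{\rm err}=\max\big[\mathbb P(\widehat M\ne0\mid T=0)+\mathbb P(\widehat M\ne M\mid T=1)\big],$$
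with the maximum taken over all jamming functions.

**Covert capacity:** A relative throughput $r$ is *achievable* if some $(1-\epsilon_d)$-covert sequence of codes has $\log N\ge r\sqrt n$ and $P_{\rm err}\to0$. The supremum of such $r$ is denoted by $r^*_{\Delta(n),\epsilon_d}(p,q)$.

**Standard tools:** Besides the inequalities of Markov, Chebyshev and Jensen, we use two facts about a sum $B$ of independent bits.

- *Chernoff:* Let $0<\eta<1$. If $\mathbb EB\le\mu$, then $\mathbb P(B>(1+\eta)\mu)\le e^{-\eta^2\mu/3}$. If $\mathbb EB=\mu$, the same bound holds for $\mathbb P(B<(1-\eta)\mu)$.
- *Berry–Esseen:* The distribution function of $(B-\mathbb EB)/\sqrt{\operatorname{Var}B}$ is uniformly within $1/\sqrt{\operatorname{Var}B}$ of the standard Gaussian one.

## III. Main Results

Put
$$\kappa=\frac{1-2q}{\sqrt{q(1-q)}},\qquad v(u)=1-2Q\Big(\frac{\kappa u}2\Big),\qquad t=\frac2\kappa\,Q^{-1}\Big(\frac{1-\epsilon_d}2\Big).$$
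The function $v$ is continuous and strictly increasing, and $v(t)=\epsilon_d$. The number $t$ is the code weight parameter $t(q,\epsilon_d)$ of [1].

**Definition 2 (Weight normalized mutual information).** For $0<p\le q$, let
$$a=\frac{p(1-q)}q,\qquad \ell_0=\frac a{1-p},\qquad \ell_1=\frac{1-a}p,$$
$$I_B=I_B(p,q)=a\log\ell_0+(1-a)\log\ell_1,\qquad I_J=(1-2q)\log\frac{1-q}q .$$

These agree with [1, Definition 2]. The quantity $I_B$ is the relative entropy of $\mathrm{Bern}(1-a)$ with respect to $\mathrm{Bern}(p)$. Since $a+p=p/q$, we have $I_B(q,q)=0$, while $p<q$ gives $\ell_0<1<\ell_1$ and $I_B>0$. Both the upper bound and the decoder use the likelihood ratio
$$\Lambda_p(\mathbf x,\mathbf y)=\prod_{i:\,x_i=1}\ell_{y_i}.$$

### A. Impossibility of covert communication with $\Delta(n)\le\frac12\log n+\mathcal O(1)$

**Theorem 1.** *If a positive relative throughput is achievable, then $\Delta(n)-\frac12\log n\to\infty$.*

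### B. An upper bound on the covert capacity

**Theorem 2.** *For every $\Delta(n)$, the covert capacity is at most $tI_B(p,q)$ if $p<q$, and is zero if $p\ge q$.*

### C. Achievability of covert communication with $\Delta(n)\ge\frac12\log n+\omega(1)$

**Theorem 3.** *Let $p<q$ and $\sigma=\liminf_n\Delta(n)/\sqrt n\in[0,\infty]$. Suppose that*
$$\Delta(n)-\tfrac12\log n\to\infty\qquad\text{and}\qquad tI_B+\sigma>tI_J. \tag{1}$$
*Then the relative throughput $tI_B$ is achievable, with encoding and decoding complexity $\exp(\mathcal O(\sqrt n))$. Consequently $r^*_{\Delta(n),\epsilon_d}(p,q)=tI_B$.*

**Remark 1.** The first condition in (1) holds whenever $\Delta(n)\ge6\log n$. The second gives the three regions of [1, Theorem 3]:

| Regime | Key length | Condition besides $p<q$ |
|---|---|---|
| Small key | $o(\sqrt n)$ | $I_B>I_J$ |
| Moderate key | $\sigma\sqrt n$ | $I_B+\sigma/t>I_J$ |
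| Large key | $\omega(\sqrt n)$ | none |

## IV. Proof of Theorem 1

In this section and the next, fix $u>t$ and a $(1-\epsilon_d)$-covert sequence of codes with $P_{\rm err}\to0$. Call a pair $(m,k)$ *light* if $|\mathbf x(m,k)|\le u\sqrt n$.

**Lemma 1.** *There is $\alpha>0$ such that, for large $n$, at least a fraction $\alpha$ of all pairs are light.*

*Proof:* Let James declare Alice active when $|\mathbf Z|>qn+(1-2q)u\sqrt n/2$. Given $\mathbf X=\mathbf x$, the weight $|\mathbf Z|$ is a sum of independent bits with mean $qn+(1-2q)|\mathbf x|$ and variance $nq(1-q)$. By Berry–Esseen, the false-alarm probability is at most $Q(\kappa u/2)+o(1)$. So is the missed-detection probability, uniformly over pairs that are not light. Covertness therefore gives
$$1-\epsilon_d\le 2Q(\kappa u/2)+\mathbb P\big((M,K)\text{ is light}\big)+o(1).$$
Take $\alpha=(v(u)-\epsilon_d)/2$. ∎

Now suppose that $\log N\ge r\sqrt n$ with $r>0$. Draw $J=\lfloor p\sqrt n/u\rfloor$ light pairs $(M_j,K_j)$ independently and uniformly, and let $\mathbf Y^*=\bigoplus_j\mathbf x(M_j,K_j)$. James can afford to send a sum of $J$ or fewer light codewords.

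Suppose he sends a sum of $J-1$ random light codewords while Alice is active. Conditioned on her pair being light, $(M,K,\mathbf Y)$ has the law of $(M_j,K_j,\mathbf Y^*)$. Hence, for each $j$,
$$\mathbb P\big(\Gamma(\mathbf Y^*,K_j)\ne M_j\big)\le P_{\rm err}/\alpha .$$
Call $j$ *good* if $\Gamma(\mathbf Y^*,K_j)=M_j$ and the pair $(M_j,K_j)$ was drawn only once. This has probability at least $1-P_{\rm err}/\alpha-J/(\alpha N)=1-o(1)$. Distinct good indices have distinct keys, since equal keys would force equal messages. So the expected number of keys $k$ with $\Gamma(\mathbf Y^*,k)\neq0$ is at least $(1-o(1))J$.

By sending $\mathbf Y^*$ instead, James makes Bob err with probability at least $(1-o(1))J/L$ when Alice is silent. Thus $J/L\to0$, that is, $L/\sqrt n\to\infty$. ∎

## V. Proof of Theorem 2

### A. A myopic jamming strategy

Fix $0<p'<\min\{p,q\}$. James forms $\mathbf S'$ by keeping each one of $\mathbf Z$ independently with probability $p'/q$. He sends $\mathbf S'$ if $|\mathbf S'|\le pn$, and $\mathbf 0$ otherwise. Put $\mathbf Y'=\mathbf X\oplus\mathbf S'$.

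Given a light pair, $|\mathbf S'|$ has mean at most $p'n+u\sqrt n$ and variance at most $n$. So $\mathbf Y=\mathbf Y'$ with probability $1-o(1)$, uniformly over light pairs. By Lemma 1, the event
$$\mathcal E=\{(M,K)\text{ is light and }\Gamma(\mathbf Y',K)=M\}$$
has probability at least $\alpha-o(1)$ when Alice is active.

### B. Converse for the induced channel

The channel from $\mathbf X$ to $\mathbf Y'$ is memoryless. It flips zeros with probability $p'$ and ones with probability $p'(1-q)/q$. Its law is therefore $P_0(\mathbf y)\Lambda_{p'}(\mathbf x,\mathbf y)$, where $P_0=\mathrm{Bern}(p')^{\otimes n}$.

Let $\log\lambda=uI_B(p',q)\sqrt n+n^{1/3}$. Given a light pair, $\log\Lambda_{p'}(\mathbf X,\mathbf Y')$ is a sum of at most $u\sqrt n$ bounded i.i.d. terms of mean $I_B(p',q)>0$. By Chebyshev's inequality, it exceeds $\log\lambda$ with probability $\mathcal O(n^{-1/6})$. Hence
$$\alpha-o(1)\le\mathbb P\big(\mathcal E,\ \Lambda_{p'}(\mathbf X,\mathbf Y')\le\lambda\big)\le\frac1{NL}\sum_{k}\sum_m\ \sum_{\mathbf y:\,\Gamma(\mathbf y,k)=m}\lambda P_0(\mathbf y)\le\frac\lambda N .$$
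So $\limsup_n(\log N)/\sqrt n\le uI_B(p',q)$. Let $u\downarrow t$ and $p'\uparrow\min\{p,q\}$. ∎

## VI. Proof of Theorem 3

Subsection A describes the code and states two lemmas about a single random sub-code. Subsections B–D deduce the theorem, and Subsections E and F prove the lemmas.

### A. Coding scheme

By ignoring surplus key bits, we may assume $\Delta(n)\le\lceil tI_J\sqrt n\rceil$. This preserves (1) because $I_B>0$. Fix any $u>t$ with $tI_B+\sigma>uI_J$, and put
$$\rho=\frac u{\sqrt n},\qquad N=\big\lceil2^{tI_B\sqrt n}\big\rceil,\qquad \log\tau=\frac{t+u}2\,I_B\sqrt n .$$

**Codebook generation:** A random *sub-code* $C=(\mathbf X_1,\dots,\mathbf X_N)$ consists of $N$ words whose bits are all i.i.d. $\mathrm{Bern}(\rho)$. The public code consists of $L$ independent copies $C_1,\dots,C_L$ of $C$.

**Encoder:** When active, Alice sends the $M$-th word of $C_K$.

**Decoding rule:** For a sub-code $c=(\mathbf x_1,\dots,\mathbf x_N)$, let $\Gamma_c(\mathbf y)$ be the least $m$ with $\Lambda_p(\mathbf x_m,\mathbf y)\ge\tau$, or $0$ if there is none. Bob outputs $\Gamma_{C_K}(\mathbf Y)$.

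When the sub-code $c$ is in use and Alice is active, James' observation has law
$$F_c(\mathbf z)=\frac1N\sum_mW(\mathbf z|\mathbf x_m).$$
Its ensemble average is $\bar Q=\mathbb EF_C=\mathrm{Bern}(q+(1-2q)\rho)^{\otimes n}$. The probability that James sees $\mathbf z$ and that the reply $\mathbf s$ causes an error is, for $T=0$ and $T=1$ respectively,
$$e^{(0)}_c(\mathbf z,\mathbf s)=Q_0(\mathbf z)\,\mathbb 1\{\Gamma_c(\mathbf s)\ne0\}\ \le\ Q_0(\mathbf z),$$
$$e^{(1)}_c(\mathbf z,\mathbf s)=\frac1N\sum_mW(\mathbf z|\mathbf x_m)\,\mathbb 1\{\Gamma_c(\mathbf x_m\oplus\mathbf s)\ne m\}\ \le\ F_c(\mathbf z).$$

The first lemma says that a sub-code unknown to James is reliable. Note that the maximum is outside the expectation.

**Lemma 2.** *There is a constant $\delta>0$ such that, for large $n$ and with $\theta=\delta\sqrt n$,*
$$\sum_{\mathbf z}\max_{\mathbf s}\ \mathbb E\,e^{(T)}_C(\mathbf z,\mathbf s)\le e^{-\theta},\qquad T=0,1 .$$

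The second lemma provides the truncation.

**Lemma 3.** *There is a positive sequence $\beta=o(L/\sqrt n)$ such that the remainder $R_c(\mathbf z)=F_c(\mathbf z)\,\mathbb 1\{F_c(\mathbf z)>\beta\bar Q(\mathbf z)\}$ satisfies*
$$\gamma\triangleq\sum_{\mathbf z}\mathbb E\,R_C(\mathbf z)\to0 .$$

### B. Proof of reliability

James knows $C_1,\dots,C_L$. Even if he were also told $T$, he could do no better than to choose the worst $\mathbf s$ for each $\mathbf z$. Thus
$$P_{\rm err}\le\sum_{T=0}^1\sum_{\mathbf z}\max_{\mathbf s}\frac1L\sum_{k=1}^Le^{(T)}_{C_k}(\mathbf z,\mathbf s). \tag{2}$$
To use Lemma 2 we must exchange an expectation and a maximum. Every function $f(c,\mathbf s)$ with values in $[0,b]$ satisfies
$$\mathbb E\max_{\mathbf s}\frac1L\sum_kf(C_k,\mathbf s)\le\frac1\theta\Big(e^\theta\max_{\mathbf s}\mathbb Ef(C,\mathbf s)+\frac{bn}L\Big). \tag{3}$$
Indeed, by scaling we may take $b=1$, so that $e^{\theta f}\le1+e^\theta f$ by convexity. Jensen's inequality and the independence of the $C_k$ give
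$$\exp\Big(\theta\,\mathbb E\max_{\mathbf s}\sum_kf(C_k,\mathbf s)\Big)\le\sum_{\mathbf s}\big(\mathbb Ee^{\theta f(C,\mathbf s)}\big)^L\le2^n\exp\Big(Le^\theta\max_{\mathbf s}\mathbb Ef(C,\mathbf s)\Big),$$
and (3) follows on taking natural logarithms.

For each $\mathbf z$, apply (3) twice:

- to $f=e^{(0)}_c(\mathbf z,\mathbf s)$, with $b=Q_0(\mathbf z)$;
- to $f=e^{(1)}_c(\mathbf z,\mathbf s)\,\mathbb 1\{F_c(\mathbf z)\le\beta\bar Q(\mathbf z)\}$, with $b=\beta\bar Q(\mathbf z)$.

The part of $e^{(1)}_c(\mathbf z,\mathbf s)$ left out is at most $R_c(\mathbf z)$, whatever $\mathbf s$ is. Summing over $\mathbf z$ and using (2) and Lemma 2, we obtain
$$\mathbb EP_{\rm err}\le\gamma+\frac2\theta+\frac{(1+\beta)\sqrt n}{\delta L}\longrightarrow0, \tag{4}$$
where the convergence follows from Lemma 3 and $L/\sqrt n\to\infty$.

### C. Proof of covertness

The value $Q_1(\mathbf z)=\frac1L\sum_kF_{C_k}(\mathbf z)$ is an average of i.i.d. terms with mean $\bar Q(\mathbf z)$. Split each term as $(F-R)+R$. The first part lies in $[0,\beta\bar Q(\mathbf z)]$ and has mean at most $\bar Q(\mathbf z)$, so its variance is at most $\beta\bar Q(\mathbf z)^2$. Therefore
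$$\mathbb E\,|Q_1(\mathbf z)-\bar Q(\mathbf z)|\le\bar Q(\mathbf z)\sqrt{\beta/L}+2\,\mathbb ER_C(\mathbf z),$$
and summing over $\mathbf z$ gives
$$\mathbb E\,\mathbb V(Q_1,\bar Q)\le\tfrac12\sqrt{\beta/L}+\gamma\longrightarrow0. \tag{5}$$

The ratio $\bar Q(\mathbf z)/Q_0(\mathbf z)$ is an increasing function of $|\mathbf z|$, so $\mathbb V(Q_0,\bar Q)$ is attained by a threshold on $|\mathbf z|$. By Berry–Esseen, the distribution function of $(|\mathbf Z|-qn)/\sqrt{nq(1-q)}$ converges uniformly to that of $\mathcal N(0,1)$ under $Q_0$, and to that of $\mathcal N(\kappa u,1)$ under $\bar Q$. Hence
$$\mathbb V(Q_0,\bar Q)\longrightarrow\max_h\,[Q(h-\kappa u)-Q(h)]=v(u). \tag{6}$$

### D. Choice of the code

By (4) and (5), some sequence of realizations of the code has $P_{\rm err}+\mathbb V(Q_1,\bar Q)\to0$. By (6), it also has $\mathbb V(Q_0,Q_1)\to v(u)$.

Apply this to a sequence $u_j\downarrow t$. Choose $n_1<n_2<\cdots$ so that for $n\ge n_j$ the code built with $u_j$ has $P_{\rm err}\le1/j$ and $\mathbb V(Q_0,Q_1)\le v(u_j)+1/j$. Use that code for $n_j\le n<n_{j+1}$. The resulting sequence is reliable, and it is $(1-\epsilon_d)$-covert because $v(u_j)\to\epsilon_d$. Since $N$ does not depend on $u$, the throughput $tI_B$ itself is achieved. Theorem 2 shows that it is the capacity.

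Encoding is a lookup in a table of $NL=\exp(\mathcal O(\sqrt n))$ words. Decoding takes $N$ tests, each determined by the two integers $|\mathbf x_m|$ and $|\mathbf x_m\wedge\mathbf y|$. Both have complexity $\exp(\mathcal O(\sqrt n))$. Only the two lemmas remain.

### E. Proof of Lemma 2

Let $\mathbf s(\mathbf z)$ attain the maximum. The sum in the lemma is the error probability when one random sub-code $C$ is used and $\mathbf S=\mathbf s(\mathbf Z)$. The function $\mathbf s(\cdot)$ does not depend on $C$. Write $w=\rho n=u\sqrt n$.

*The transmitted word passes the test.* Let $T=1$. The pairs $(X_i,Z_i)$ are i.i.d., so the bits of $\mathbf X$ are independent given $\mathbf Z$. All transition probabilities of the BSC lie in $[q,1-q]$, so Bayes' rule gives
$$\mathbb P(X_i=1\mid\mathbf Z)\le\rho\,\frac{1-q}q .$$
Given $\mathbf Z$, the vector $\mathbf S$ is fixed. Thus $|\mathbf X\wedge\mathbf S|$ is conditionally a sum of independent bits with mean at most $pn\rho(1-q)/q=aw$. For fixed $\eta\in(0,1)$, the Chernoff bound shows that with probability $1-e^{-\Omega(\sqrt n)}$,
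$$(1-\eta)w\le|\mathbf X|\le2w\qquad\text{and}\qquad|\mathbf X\wedge\mathbf S|\le(1+\eta)aw. \tag{7}$$
On this event,
$$\log\Lambda_p(\mathbf X,\mathbf Y)=|\mathbf X|\log\ell_1-|\mathbf X\wedge\mathbf S|\log\frac{\ell_1}{\ell_0}\ \ge\ w\Big(I_B-\eta\log\ell_1-\eta a\log\frac{\ell_1}{\ell_0}\Big).$$
Since $u>t$, we can fix $\eta$ so small that this is at least $\log\tau$.

*No other word passes.* We have $|\mathbf Y|\le pn+2w$ if $T=0$, and also if $T=1$ and (7) holds. Given the message, each word $\mathbf X'$ that was not transmitted is independent of $(\mathbf X,\mathbf Z,\mathbf Y)$. For $|\mathbf y|\le pn+2w$, the identity $p\ell_1+(1-p)\ell_0=1$ gives
$$\mathbb E\Lambda_p(\mathbf X',\mathbf y)=\prod_i\big(1+\rho(\ell_{y_i}-1)\big)\le\exp\big(\rho(\ell_1-\ell_0)(|\mathbf y|-pn)\big)\le e^{2u^2(\ell_1-\ell_0)} .$$
The right side is a constant. By Markov's inequality and a union bound, some untransmitted word passes with probability $\mathcal O(N/\tau)=e^{-\Omega(\sqrt n)}$.

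For both values of $T$ the error probability is therefore $e^{-\Omega(\sqrt n)}$, with constants that do not depend on $\mathbf s(\cdot)$. ∎

### F. Proof of Lemma 3

Let $A=L/\sqrt n$, which tends to infinity by (1), and put $\beta=A/\log A$. Then $\beta\to\infty$ and $\beta=o(L/\sqrt n)$. Since $\Delta(n)=\mathcal O(\sqrt n)$, we also have $\log\beta=\Delta(n)-\mathcal O(\log n)$. Hence
$$\liminf_n\frac{\log(N\beta/2)}{\sqrt n}=tI_B+\sigma>uI_J. \tag{8}$$

Draw one sub-code $C$, send $\mathbf X=\mathbf X_M$, and let $\mathbf Z$ be James' observation. Given $C$, it has law $F_C$, so $\gamma=\mathbb P\big(F_C(\mathbf Z)>\beta\bar Q(\mathbf Z)\big)$. Separating the transmitted word from the others,
$$\frac{F_C(\mathbf Z)}{\bar Q(\mathbf Z)}=\frac1N\cdot\frac{W(\mathbf Z|\mathbf X)}{Q_0(\mathbf Z)}\cdot\frac{Q_0(\mathbf Z)}{\bar Q(\mathbf Z)}+\frac1N\sum_{m\ne M}\frac{W(\mathbf Z|\mathbf X_m)}{\bar Q(\mathbf Z)} .$$
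It suffices to show that each of the two terms exceeds $\beta/2$ with probability $o(1)$.

Given $M$ and $\mathbf Z$, the second term has mean $(N-1)/N$. So it exceeds $\beta/2$ with probability at most $2/\beta\to0$.

In the first term, $Q_0(\mathbf Z)/\bar Q(\mathbf Z)$ has mean one because $\mathbf Z\sim\bar Q$. It is thus at most $n$ with probability $1-o(1)$. Also,
$$\log\frac{W(\mathbf Z|\mathbf X)}{Q_0(\mathbf Z)}=\sum_iX_i(2Z_i-1)\log\frac{1-q}q$$
is a sum of i.i.d. terms, with total mean $uI_J\sqrt n$ and variance $\mathcal O(\sqrt n)$. By Chebyshev's inequality, it is at most $uI_J\sqrt n+n^{1/3}$ with probability $1-o(1)$. When both bounds hold and $n$ is large, (8) shows that the first term is at most $\beta/2$.

This proves Lemma 3 and completes the proof of Theorem 3. ∎

## VII. Concluding Remarks

James' posterior probability for the key $k$ is $F_{C_k}(\mathbf z)/(LQ_1(\mathbf z))$. Informally, then, Lemma 3 says that the true key has posterior probability $o(1/\sqrt n)$, and (3) says that one jamming vector can spoil only about $n/\theta=\mathcal O(\sqrt n)$ of the plausible keys, beyond a vanishing fraction. The attack of Section IV does spoil that many, which is why the key lengths in Theorems 1 and 3 meet.

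Two questions are left open. The first is whether computationally efficient codes can reach the throughput $tI_B$ with keys this short. The second concerns general alphabets. The arguments for (3)–(5) use the channel only through Lemmas 2 and 3 and the number of jamming vectors, so the main task there is to find the analogue of Lemma 2.

## References

[1] Q. Zhang, M. Bakshi, and S. Jaggi, "Covert communication over adversarially jammed channels," *IEEE Trans. Inf. Theory*, 2021. arXiv:1805.02426.

[2] B. A. Bash, D. Goeckel, and D. Towsley, "Limits of reliable communication with low probability of detection on AWGN channels," *IEEE J. Sel. Areas Commun.*, 2013.

[3] P. H. Che, M. Bakshi, and S. Jaggi, "Reliable deniable communication: Hiding messages in noise," *Proc. IEEE ISIT*, 2013.

[4] M. R. Bloch, "Covert communication over noisy channels: A resolvability perspective," *IEEE Trans. Inf. Theory*, 2016. arXiv:1503.08778.

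[5] M. Tahmasbi and M. R. Bloch, "First- and second-order asymptotics in covert communication," *IEEE Trans. Inf. Theory*, 2019.

[6] R. Ahlswede, "Elimination of correlation in random codes for arbitrarily varying channels," *Z. Wahrscheinlichkeitstheorie verw. Gebiete*, 1978.

[7] H. Boche and J. Nötzel, "Positivity, discontinuity, finite resources and nonzero error for arbitrarily varying quantum channels," arXiv:1401.5360, 2014.

[8] M. Langberg, "Private codes or succinct random codes that are (almost) perfect," *Proc. IEEE FOCS*, 2004.

[9] A. D. Sarwate and M. Gastpar, "Rateless codes for AVC models," *IEEE Trans. Inf. Theory*, 2010. arXiv:0711.3926.

[10] S. Bhattacharya, A. J. Budkuley, and S. Jaggi, "Shared randomness in arbitrarily varying channels," *Proc. IEEE ISIT*, 2019.

[11] A. D. Sarwate, "Coding against myopic adversaries," *Proc. IEEE ITW*, 2010.

[12] B. K. Dey, S. Jaggi, and M. Langberg, "Sufficiently myopic adversaries are blind," *IEEE Trans. Inf. Theory*, 2019. arXiv:1610.01287.

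[13] T. S. Han and S. Verdú, "Approximation theory of output statistics," *IEEE Trans. Inf. Theory*, 1993.

[14] P. Cuff, "Distributed channel synthesis," *IEEE Trans. Inf. Theory*, 2013.

[15] S. Verdú and T. S. Han, "A general formula for channel capacity," *IEEE Trans. Inf. Theory*, 1994.
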